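\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=72pt]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
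\DeclareMathOperator{\supp}{supp}

\title{Necessary and sufficient conditions for the convergence of maximum a posteriori estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{With applications to Gaussian and Besov priors on Banach spaces}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Ayanbayev, Klebanov, Lie and Sullivan showed that weak maximum a posteriori (MAP) estimators converge when the Onsager--Machlup (OM) functionals of the priors are equicoercive and $\Gamma$-converge.
We turn this implication into an equivalence, valid for arbitrary priors on a complete separable metric space and for weak, generalised and strong MAP estimators.
For Gaussian priors on a Banach space, the criterion is norm convergence of means and covariances.
For $p$-exponential priors, $0<p<\infty$, it is convergence of the centres and Hausdorff convergence of the unit balls.
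Besov priors with $p>2$ have no OM functional in the original sense, although a relaxed one exists.
We determine exactly for which $p$, and which H\"older exponents of the likelihood, their MAP estimators exist.
Beyond this threshold, a linear problem with one observation and a log-concave posterior can have no weak or strong mode.

\smallskip\noindent\textbf{Keywords.} Bayesian inverse problems $\bullet$ Besov priors $\bullet$ $\Gamma$-convergence $\bullet$ maximum a posteriori estimation $\bullet$ Onsager--Machlup functional $\bullet$ small ball probabilities

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} 49J45 $\bullet$ 49K40 $\bullet$ 60B11 $\bullet$ 62F15
\end{abstract}

\section{Introduction}

A Bayesian inverse problem combines a prior $\mu_0$ on a space $X$ with a potential, or negative log-likelihood, $\Phi$ to form the posterior
\begin{equation}\label{eq:posterior}
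\mu(\rd x)=Z^{-1}e^{-\Phi(x)}\,\mu_0(\rd x).
\end{equation}
In infinite dimension the modes of $\mu$, called maximum a posteriori (MAP) estimators, are defined by comparing the masses of small balls.
They are computed by minimising $\Phi+I$, where $I$ is the Onsager--Machlup (OM) functional of the prior.
Since priors and potentials usually have to be approximated, one needs to know when MAP estimators converge.

\citet[Theorem~6.1]{AKLS1} gave a sufficient condition for weak MAP estimators: the priors have OM functionals, these are equicoercive and $\Gamma$-converge, and the potentials converge continuously and are uniformly bounded below.
They verified the conditions on the priors for Gaussian measures on Hilbert spaces and for Besov-$1$ measures, and for Besov-$p$ measures with $1\le p\le2$ in \citet{AKLS2}.
One would like to know whether these conditions are necessary, whether the conclusion holds for strong MAP estimators, and whether it holds for all $p$ and all norms.
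The following example shows that the last question does not have the expected answer.

\begin{example}\label{ex:intro}
On $X=\ell^2$ take the Besov prior $u_k=k^{-3/4}\xi_k$, where the $\xi_k$ are independent with density proportional to $e^{-t^4}$.
Observe $\sum_k k^{-3/4}u_k$ with standard normal noise, and obtain a value $y\neq0$.
The posterior is log-concave, and
\[
\Phi(u)+I(u)=\tfrac12\Bigl(y-\sum_k k^{-3/4}u_k\Bigr)^2+\sum_k k^3u_k^4
\]
has the unique minimiser $u_k=ck^{-5/4}$, where $4c^3+c\pi^2/6=y$.
If the prior is truncated to $n$ coordinates, then the posterior has a unique strong mode, and these modes converge to the minimiser.
Nevertheless, the full posterior has no weak or strong mode (Theorem~\ref{thm:besov}).
\end{example}

Our approach is to take the $\Gamma$-limit, rather than the pointwise limit, of the negative logarithm of the ball masses as the radius tends to zero.
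This leads to three results.
\begin{enumerate}
\item For arbitrary priors, MAP estimators exist and converge for all bounded continuous potentials \emph{if and only if} the priors have suitable OM functionals that are equicoercive and $\Gamma$-converge.
This holds for weak, generalised and strong modes (Theorem~\ref{thm:main}).
\item For Gaussian and $p$-exponential priors on separable Banach spaces, $0<p<\infty$, the criterion is explicit (Theorem~\ref{thm:MAP}).
It governs generalised modes for all $p$ and strong modes for $p\le2$, and allows potentials that are unbounded below.
For $p>1$ and convex potentials we also obtain the optimal rate (Corollary~\ref{cor:rate}).
\item Let the prior be Besov-$p$, and let $\kappa>0$ be its regularity in excess of the ambient space.
Strong modes exist for all locally $\beta$-H\"older potentials of admissible growth if $p<2+\beta(1+2\kappa)$.
For larger $p$ even weak modes may fail to exist.
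Theorem~\ref{thm:besov} also decides the case of equality.
\end{enumerate}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:notation} fixes notation.
Section~\ref{sec:modes} proves the general equivalence, Section~\ref{sec:priors} computes the functionals and their limits, and Section~\ref{sec:BIP} draws the consequences for inverse problems.
Section~\ref{sec:closing} lists what remains open.
Facts about $\Gamma$-convergence are in Appendix~\ref{app:gamma}, and the small ball estimates are proved in Appendix~\ref{app:technical}.

\section{Overview of related work}\label{sec:related}

Strong modes are due to \citet{DLSV}, weak modes to \citet{HB}, and generalised modes to \citet{CHKP}; \citet{KLS} classify these and further notions.
We use the global weak modes of \citet{AKLS1}, whose closing section raises the questions of generalised modes and of convergence rates.

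For a fixed centred non-degenerate Gaussian prior, \citet[Theorem~1.1]{Lambley} proved that all three kinds of mode exist and coincide in any separable Banach space, for continuous potentials with a subquadratic lower bound.
This extended work of \citet{DLSV}, \citet{KW} and \citet{Kretschmann}.
\citet{ABDH} treated strong modes for Besov-$1$ priors.
These papers study sequences of almost maximal balls, as we do, but they keep the prior fixed.
\citet{LST} recently computed the OM functional of the angular central Gaussian measure.

The closest work on non-Gaussian priors is \citet{AKLS2}, on products of a symmetric unimodal density in weighted $\ell^q$ spaces.
There the formal negative log-density is shown to give an upper bound on limiting ball mass ratios.
It is shown to give their exact value for Besov-$p$ measures with $1\le p\le2$, and at square-summable shifts for smooth densities, and the same is conjectured in general.
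Proposition~\ref{prop:pointwise} disproves the pointwise formula for every Besov-$p$ measure with $p>2$.
Theorem~\ref{thm:relaxed} shows that the formula is correct for the whole class once the limit is understood as a $\Gamma$-limit.

Several of our tools are borrowed.
Recovering a functional by testing with bounded continuous functions is the idea of the inverse Varadhan lemma of \citet{Bryc}.
The description of $\Gamma$-convergence by sublevel sets goes back at least to \citet{BRW}.
The Pr\'ekopa--Leindler inequality is combined with uniform convexity in \citet{BL}, and Gaussian mixtures are combined with correlation inequalities in \citet{ENT}.
The lower bound in Step~4 of Theorem~\ref{thm:relaxed} extends \citet[Proposition~2.11]{ADH}.

\section{Preliminaries and notation}\label{sec:notation}

Throughout, $(X,d_X)$ is a complete separable metric space, measures are Borel probability measures, and $B_r(x)$ is the open ball.
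We write $\U$ for the set of bounded uniformly continuous functions $X\to\R$.
Constants $c,C>0$ may change from line to line.

A functional $I\colon X\to[0,\infty]$ is \textbf{good} if its sublevel sets are compact and $\min I=0$.
We write $F_j\Rightarrow F$ if $F_j$ $\Gamma$-converges to $F$ and the following compactness property holds: whenever $j_1<j_2<\cdots$ and $\sup_iF_{j_i}(x_i)<\infty$, the sequence $(x_i)$ has a convergent subsequence.
If every $F_j$ is good, then this property is equivalent to equicoercivity.

\subsection{Modes}

For a measure $\mu$ and $r>0$ put
\[
J^\mu_r(x)=-\log\frac{\mu(B_r(x))}{\sup_{z\in X}\mu(B_r(z))}\in[0,\infty].
\]
The denominator is positive by separability.
For a prior $\mu_0$ we abbreviate $J_r=J_r^{\mu_0}$.

\begin{definition}
A point $u\in X$ is a mode of $\mu$
\begin{itemize}
\item of \textbf{type w} (weak) if $u\in\supp\mu$ and $\limsup_{r\to0}\mu(B_r(x))/\mu(B_r(u))\le1$ for all $x\in X$;
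\item of \textbf{type g} (generalised) if for every sequence $r_j\to0$ there are $u_j\to u$ with $J^\mu_{r_j}(u_j)\to0$;
\item of \textbf{type s} (strong) if $J_r^\mu(u)\to0$ as $r\to0$.
\end{itemize}
\end{definition}

A strong mode is both weak and generalised.

A \textbf{potential} is a continuous $\Phi\colon X\to\R$ for which $Z<\infty$ in \eqref{eq:posterior}.
Let $e^{-\Phi_r(x)}$ be the $\mu_0$-average of $e^{-\Phi}$ over $B_r(x)$, with $\Phi_r(x)=\Phi(x)$ if this ball is null.
The posterior then satisfies
\begin{equation}\label{eq:Jpost}
J^\mu_r=\Phi_r+J_r-\inf_X(\Phi_r+J_r).
\end{equation}
Since $\Phi_r(x)$ lies between the infimum and supremum of $\Phi$ on $B_r(x)$, we have $\Phi_r\to\Phi$ continuously, and uniformly if $\Phi\in\U$.

\subsection{Onsager--Machlup functionals}

\begin{definition}\label{def:OM}
A good functional $I$ is an OM functional of $\mu_0$
\begin{itemize}
\item of \textbf{type w} if, for some $x^\star\in\supp\mu_0$ and all $x$, $\mu_0(B_r(x))/\mu_0(B_r(x^\star))\to e^{-I(x)}$;
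\item of \textbf{type g} if $J_{r_j}\Rightarrow I$ for every sequence $r_j\to0$;
\item of \textbf{type s} if it is of type g and also $J_r\to I$ pointwise.
\end{itemize}
\end{definition}

Each is unique if it exists, and type s implies type w.
In the language of \citet{AKLS1}, type w means an extended OM functional with property $M$ and compact sublevel sets, normalised to have minimum zero.
Type g is the relaxed notion on which this paper relies.

\begin{definition}\label{def:converge}
Let $\mu^{(n)}$, $n\in\N\cup\{\infty\}$, be the posteriors for priors $\mu_0^{(n)}$ and potentials $\Phi^{(n)}$.
The \textbf{MAP estimators of type $\star$ converge} if every $\mu^{(n)}$ has a mode of type $\star$, every sequence $(u^{(n)})_{n\in\N}$ of such modes is precompact, and all its cluster points are modes of $\mu^{(\infty)}$ of type $\star$.
\end{definition}

\section{Modes, Onsager--Machlup functionals, and a converse theorem}\label{sec:modes}

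We first relate modes to minimisers.
Part (a) below is \citet[Proposition~4.1]{AKLS1}, extended to continuous potentials by \citet{Lambley}.

\begin{proposition}[Modes and minimisers]\label{prop:modes}
Let $\mu$ be the posterior for a prior $\mu_0$ and a potential $\Phi$.
\begin{enumerate}[label=(\alph*)]
\item If $I$ is of type w for $\mu_0$, then the weak modes of $\mu$ are the minimisers of $\Phi+I$.
\item Let $I$ be of type g, and suppose that $\Phi_r\ge-\frac12J_r-C$ for all small $r$; this holds if $\Phi$ is bounded below.
Then $\Phi+I$ has minimisers, and they are the generalised modes of $\mu$.
The strong modes are those minimisers $u$ for which $J_r(u)\to I(u)$.
\item If, in (b), the infimum of $\Phi+I$ over $\{x: J_r(x)\to I(x)\}$ equals its minimum over $X$, then every weak mode of $\mu$ is strong.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), $\mu(B_r(x))/\mu(B_r(x^\star))\to\exp(\Phi(x^\star)-(\Phi+I)(x))$ for every $x$.
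Comparison with $x^\star$ shows that $I$ is finite at a weak mode, and the claim follows by taking quotients.

For (b), apply Lemma~\ref{lem:fundamental}(b) to $\Phi_{r_j}+J_{r_j}$ along any $r_j\to0$, and use \eqref{eq:Jpost}.
This identifies the generalised modes and gives $\inf(\Phi_r+J_r)\to\min(\Phi+I)$.
A strong mode is therefore a minimiser, and a minimiser $u$ satisfies $J_r^\mu(u)=J_r(u)-I(u)+o(1)$.

For (c), a weak mode $u$ satisfies $\limsup_r(\Phi_r+J_r)(u)\le(\Phi+I)(x)$ whenever $J_r(x)\to I(x)$.
Taking the infimum over such $x$ gives $J_r^\mu(u)\to0$.
\end{proof}

The converse statements rest on the fact that a functional is determined by the minimisers of its perturbations.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $F,G\colon X\to[0,\infty]$ have infimum zero.
Suppose that $\Phi+F$ and $\Phi+G$ have a common minimiser for every $\Phi\in\U$.
Then $F=G$, and this functional is good.
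\end{lemma}

\begin{proof}
\emph{Equal infima.}
Fix $\Phi\in\U$.
The functions $t\mapsto\inf(t\Phi+F)$ and $t\mapsto\inf(t\Phi+G)$ are finite and concave on $\R$, and vanish at $0$.
If $u_t$ is a common minimiser for $t\Phi$, then $\Phi(u_t)$ is a supergradient of both at $t$.
Their derivatives thus agree almost everywhere, so $\inf(\Phi+F)=\inf(\Phi+G)$.

\emph{Lower semicontinuity.}
Let $\bar F$ be the lower semicontinuous envelope of $F$, and let $\bar F(x)<\infty$.
The function $\omega(s)=\sup_{d_X(x,y)\le s}(\bar F(x)-F(y))_+$ is bounded and non-decreasing, and tends to $0$ with $s$.
Define $\Phi\in\U$ by
\[
\Phi(y)=\min\{1,d_X(x,y)\}+\int_1^2\omega(t\,d_X(x,y))\,\rd t .
\]
Then $\Phi+F>\bar F(x)$ away from $x$, whereas $\inf(\Phi+F)\le\bar F(x)$.
The minimiser must be $x$, and so $F(x)=\bar F(x)$.
Hence $F$ is lower semicontinuous, and
\[
F(x)=\sup_{L>0}\inf_X\bigl(F+L\min\{1,d_X(x,\cdot)\}\bigr).
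\]
The same holds for $G$, so $F=G$ by the first step.

\emph{Compactness.}
If the closed set $\{F\le t\}$ is not compact, then by completeness it contains points $y_1,y_2,\dots$ at mutual distances at least $2\varepsilon>0$.
Put $L=(t+1)/\varepsilon$ and $v_i=\inf(F+Ld_X(\cdot,y_i))\in[0,t]$, and define
\[
\phi_i=L\,d_X(\cdot,y_i)-v_i-1+1/i,\qquad\Phi=\min\{0,\inf_i\phi_i\}\in\U .
\]
Since $\inf(\phi_i+F)=-1+1/i$, we have $\inf(\Phi+F)=-1$.
At any point at most one $\phi_i$ is negative, so this infimum is not attained.
This is a contradiction.
\end{proof}

Call $(x_j)$ \textbf{almost minimising} for functionals $H_j$ if $H_j(x_j)-\inf H_j\to0$.

\begin{lemma}[Converse of the fundamental theorem]\label{lem:converse}
Let $F_j,G\colon X\to[0,\infty]$ have infimum zero.
Suppose that, for each $\Phi\in\U$, every subsequence has a further subsequence along which some almost minimising sequence for $\Phi+F_j$ converges to a minimiser of $\Phi+G$.
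Then $G$ is good and $F_j\Rightarrow G$.
\end{lemma}

\begin{proof}
Let $F$ be the $\Gamma$-limit of a subsequence.
By Lemma~\ref{lem:fundamental}(a), $\inf F=0$, and $\Phi+F$ and $\Phi+G$ have a common minimiser for each $\Phi\in\U$.
Thus $F=G$ is good.
By the compactness of $\Gamma$-convergence (Appendix~\ref{app:gamma}), the whole sequence $\Gamma$-converges to $G$.
Lemma~\ref{lem:fundamental}(a), applied along subsequences, now gives $\inf(\Phi+F_j)\to\min(\Phi+G)$ for all $\Phi\in\U$.

Fix $t,\varepsilon>0$ and put $Q=\{G\le t+1\}$ and $\Phi=-(t+1)\min\{1,\dist(\cdot,Q)/\varepsilon\}$.
Then $\min(\Phi+G)=0$, so $\Phi+F_j>-1$ for large $j$.
For such $j$, the set $\{F_j\le t\}$ lies within distance $\varepsilon$ of the compact set $Q$.
This proves the compactness property.
\end{proof}

\begin{theorem}[Existence of modes]\label{thm:existence}
Let $\star\in\{\mathrm w,\mathrm g,\mathrm s\}$.
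A measure $\mu_0$ has an OM functional of type $\star$ if and only if, for every $\Phi\in\U$, the posterior has a mode of type $\star$.
\end{theorem}

\begin{proof}
If $I$ is good, then $\Phi+I$ attains its minimum, so Proposition~\ref{prop:modes} gives the modes.
We prove the converse for each type.

\emph{Type w.}
Let $x^\star$ be a weak mode of $\mu_0$ and put $G_r=J_r-J_r(x^\star)$.
Let $F,G$ be two cluster points of $G_r$, as $r\to0$, in the compact product space $[-\infty,\infty]^X$.
Both are non-negative and vanish at $x^\star$.
If $u$ is a weak mode of the posterior for $\Phi$, then for each $x$ and $\varepsilon>0$ we have $(\Phi+G_r)(u)\le(\Phi+G_r)(x)+\varepsilon$ for all small $r$.
So $u$ minimises both $\Phi+F$ and $\Phi+G$.
By Lemma~\ref{lem:rigid} the cluster point is unique and good, and it is therefore an OM functional of type w.

\emph{Type g.}
Let $G$ be the $\Gamma$-limit of $J_r$ along some sequence of radii tending to $0$.
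Let $u$ be a generalised mode of the posterior for $\Phi\in\U$.
By \eqref{eq:Jpost} and the uniform convergence of $\Phi_r$, along every $r_j\to0$ the point $u$ is the limit of an almost minimising sequence for $\Phi+J_{r_j}$.
By Lemma~\ref{lem:fundamental}(a), $u$ minimises $\Phi+G$, and the case $\Phi=0$ gives $\inf G=0$.
Now Lemma~\ref{lem:converse} shows that $G$ is good and that $J_{r_j}\Rightarrow G$ for every $r_j\to0$.

\emph{Type s.}
By the first two cases there are OM functionals of types w and g.
By Proposition~\ref{prop:modes} and Lemma~\ref{lem:rigid} they are the same functional $I$.
Choose $x^\star$ above to be a strong mode.
Then $J_r=G_r+o(1)\to I$ pointwise.
\end{proof}

\begin{theorem}[Convergence of modes]\label{thm:main}
Let $\mu_0^{(n)}$, $n\in\N\cup\{\infty\}$, be arbitrary priors on $X$, and let $\star\in\{\mathrm w,\mathrm g,\mathrm s\}$.
The following are equivalent.
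\begin{enumerate}[label=(\roman*)]
\item The MAP estimators of type $\star$ converge for every fixed potential $\Phi^{(n)}=\Phi\in\U$.
\item Every $\mu_0^{(n)}$ has an OM functional $I^{(n)}$ of type $\star$, and $(I^{(n)})_{n\in\N}$ is equicoercive and $\Gamma$-converges to $I^{(\infty)}$.
\item The MAP estimators of type $\star$ converge whenever the potentials are uniformly bounded below and $\Phi^{(n)}\to\Phi^{(\infty)}$ continuously.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i).
The functionals $I^{(n)}$ exist by Theorem~\ref{thm:existence}.
By Proposition~\ref{prop:modes} the modes are the minimisers of $\Phi+I^{(n)}$, so Lemma~\ref{lem:converse} gives (ii).
Next, (ii) implies (iii) by Proposition~\ref{prop:modes} and Lemma~\ref{lem:fundamental}(b).
Finally, (i) is a special case of (iii).
\end{proof}

The implication (ii)$\implies$(iii) for type w is, in essence, Theorem~6.1 of \citet{AKLS1}.
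Thus all of their hypotheses on the priors, including the existence of OM functionals and property $M$, are forced by the conclusion.

\section{$\Gamma$-convergence of Onsager--Machlup functionals for random series priors}\label{sec:priors}

From now on $X$ is a separable Banach space.

\subsection{Random series}

\begin{assumption}\label{ass:series}
The prior $\mu_0$ is the law of $m+W$, where $m\in X$ and $W=\sum_k\xi_k\psi_k$ is a finite or almost surely convergent series.
The $\psi_k\in X$ admit $\psi_k^*\in X^*$ with $\psi_k^*(\psi_l)=\one_{k=l}$.
The $\xi_k$ are independent, with a common density $\rho$ that is continuous, even, and non-increasing on $[0,\infty)$.
\end{assumption}

Put $V=\log(\rho(0)/\rho)$ and $P_Nx=\sum_{k\le N}\psi_k^*(x)\psi_k$, with $P_0=0$.
The formal negative log-density is
\begin{equation}\label{eq:I}
I(x)=\begin{cases}\sum_kV(h_k)&\text{if }x=m+\sum_kh_k\psi_k,\\ \infty&\text{if $x$ has no such convergent expansion.}\end{cases}
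\end{equation}
We consider three cases.
\begin{itemize}
\item[(G)] $\xi_k$ is distributed as $Sg$, with $g$ standard normal and $S>0$ independent of $g$.
\item[(P)] $\rho(t)\propto e^{-|t|^p}$ with $p>2$, and the finite sums $\sum h_k\psi_k$ with $\norm h_{\ell^p}\le1$ form a precompact set.
\item[(U)] $(\psi_k)$ is an unconditional basis of its closed linear span.
\end{itemize}
By Bernstein's theorem, (G) includes the Cauchy and Student densities and $\rho(t)\propto e^{-|t|^p}$ for $0<p\le2$.
Case (U) includes all the product measures of \citet{AKLS2}.

By Khinchine's representation of unimodal laws, we may always write $\xi_k=S_kU_k$, with $U_k$ uniform on $[-1,1]$, $S_k>0$, and all these variables independent.
Let $K_S$ be the random set of finite sums $\sum t_k\psi_k$ with $|t_k|\le S_k$.
Put
\[
A_N(x,r)=\int_{\R^N}\Prob\Bigl(\sum_{k\le N}t_k\psi_k+\sum_{k>N}\xi_k\psi_k\in B_r(x)\Bigr)\,\rd t .
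\]
The next lemma is proved in Appendix~\ref{app:shift}.

\begin{lemma}[Shifted balls]\label{lem:shift}
Let Assumption~\ref{ass:series} hold with $m=0$.
For all $x\in X$ and $r>0$:
\begin{enumerate}[label=(\alph*)]
\item $A_N(x,r)\le A_N(0,r)$; for $N=0$ this gives $e^{-J_r(x)}=\mu_0(B_r(x))/\mu_0(B_r(0))$;
\item if $\rho(t)\propto e^{-|t|^p}$ with $p\ge2$, then $J_r(x)\ge\inf_{B_r(x)}I$;
\item in case (G), if $f\in X^*$ and $f\ge t>0$ on $B_r(x)$, then $e^{-J_r(x)}\le2\,\Prob(|f(W)|\ge t/\sqrt2)$;
\item $e^{-J_r(x)}\le\Prob(K_S\cap B_r(x)\ne\varnothing)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[OM functional of a random series]\label{thm:relaxed}
Under Assumption~\ref{ass:series} and any one of (G), (P), (U), the functional \eqref{eq:I} is the OM functional of $\mu_0$ of type g.
Moreover, $J_r(x)\to I(x)$ whenever $x-m$ is a finite linear combination of the $\psi_k$.
In case (G), $I$ is of type s.
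\end{theorem}

\begin{proof}
We may take $m=0$. Let $r_j\to0$.

\emph{Step 1: finitely many coordinates.}
Let $x_j\to x$ and $h_k=\psi_k^*(x)$.
The integrand of $A_N(x_j,r_j)$ vanishes unless $|t_k-\psi_k^*(x_j)|\le r_j\norm{\psi_k^*}$ for all $k\le N$.
Since $\rho$ is continuous,
\[
\mu_0(B_{r_j}(x_j))=\Bigl(\prod_{k\le N}\rho(h_k)+o(1)\Bigr)A_N(x_j,r_j).
\]
Divide by the same formula for the centre $0$, use Lemma~\ref{lem:shift}(a), and let $N\to\infty$.
This gives
\begin{equation}\label{eq:liminf}
\liminf_jJ_{r_j}(x_j)\ge\sum_kV(h_k).
\end{equation}
If $x=P_Nx$, then $A_N(x,r)=A_N(0,r)$ by translation invariance, and so $J_r(x)\to I(x)$.

\emph{Step 2: compactness.}
We claim that for each $t$ there is a compact set $Q$ such that $P_Ny\to y$ for all $y\in Q$ and
\begin{equation}\label{eq:tight}
J_r(x)\le t\implies\dist(x,Q)\le r .
\end{equation}
In case (P), the map $h\mapsto\sum h_k\psi_k$ is a compact operator on the reflexive space $\ell^p$.
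Hence $Q=\{I\le t+1\}$ is compact, and Lemma~\ref{lem:shift}(b) applies.

In the other cases we take $Q=\{y:\norm{y-P_Ny}\le\varepsilon_N\text{ for all }N\ge0\}$ for a suitable sequence $\varepsilon_N\to0$.
This set is symmetric, convex, closed and totally bounded.

In case (G), Egorov's theorem lets us choose $(\varepsilon_N)$ so that $\Prob(\sqrt2W\notin Q)<e^{-t}/2$.
If $\dist(x,Q)>r$, then the Hahn--Banach theorem gives $f\in X^*$ of norm one with $f(x)-r>\sup_Q|f|$.
Lemma~\ref{lem:shift}(c) yields $J_r(x)>t$.

In case (U), the series $\sum S_k|U_k|\psi_k$ converges almost surely.
So does $\sum S_k(1-|U_k|)\psi_k$, whose sequence of terms has the same law.
Hence $\sum S_k\psi_k$ converges, and unconditionality gives $\sup_{y\in K_S}\norm{y-P_Ny}\to0$ almost surely.
Choose $(\varepsilon_N)$ so that $\Prob(K_S\not\subseteq Q)<e^{-t}$, and use Lemma~\ref{lem:shift}(d).

\emph{Step 3: $\Gamma$-convergence.}
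If $x_j\to x$ and $\liminf J_{r_j}(x_j)<\infty$, then $x=\sum h_k\psi_k$ by \eqref{eq:tight}.
So \eqref{eq:liminf} is the $\Gamma$-$\liminf$ inequality.
If $I(x)<\infty$, then $P_Nx\to x$ and $\lim_rJ_r(P_Nx)=I(P_Nx)\le I(x)$, so a diagonal argument gives a recovery sequence.
Together with \eqref{eq:tight}, this proves that $J_{r_j}\Rightarrow I$.
The $\Gamma$-limit $I$ is lower semicontinuous, and its sublevel sets lie in the sets $Q$, so it is good.

\emph{Step 4: pointwise convergence in case (G).}
The function $s\mapsto\rho(\sqrt s)$ is a mixture of exponentials and hence log-convex.
So $s\mapsto V(\sqrt s)$ is concave and vanishes at $0$, which gives
\[
\tfrac12\bigl(V(t+h)+V(t-h)\bigr)\le V\bigl(\sqrt{t^2+h^2}\bigr)\le V(t)+V(h).
\]
For a finite sum $x=\sum h_k\psi_k$, a change of variables gives
\[
\mu_0(B_r(x))=\E\Bigl[\one_{\{\norm W<r\}}\exp\Bigl(-\sum_k\bigl(V(\xi_k+h_k)-V(\xi_k)\bigr)\Bigr)\Bigr].
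\]
Average this with its image under $\xi\mapsto-\xi$.
Convexity of the exponential yields $\mu_0(B_r(x))\ge e^{-I(x)}\mu_0(B_r(0))$.
The bound extends to all $x$ with $I(x)<\infty$, because $B_r(x)\supseteq B_{r'}(P_Nx)$ for $r'<r$ and large $N$.
Thus $J_r\le I$, and the $\Gamma$-$\liminf$ inequality gives $J_r\to I$ pointwise.
\end{proof}

\subsection{Gaussian and $p$-exponential measures}

A \textbf{$p$-exponential prior}, $0<p<\infty$, is a prior as in Assumption~\ref{ass:series} with $\rho(t)\propto e^{-|t|^p}$, which is required to satisfy (P) if $p>2$.
Its \textbf{centre} is $m$ and its \textbf{unit ball} is the compact set $K=\{I\le1\}-m$.
Thus $\{I\le t\}=m+t^{1/p}K$.

\begin{remark}
The requirement for $p>2$ is automatic for unconditional bases, since $I$ is good in case (U).
It is also necessary.
Step~1 above uses none of (G), (P), (U), and shows that an OM functional of any type is at most $I$ on finite sums.
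If (P) fails, then no such functional can be good.
By Theorem~\ref{thm:existence}, for each type some $\Phi\in\U$ then gives a posterior with no mode of that type.
\end{remark}

Every Gaussian measure on $X$, degenerate or not, is $2$-exponential.
Indeed, let $\Cov\colon X^*\to X$ be its covariance operator.
The Gram--Schmidt process gives $f_k\in X^*$ such that $(\Cov f_k)$ is an orthonormal basis of the Cameron--Martin space.
By \citet[Theorem~3.5.1]{Bogachev} we may take $\psi_k=\sqrt2\,\Cov f_k$ and $\psi_k^*=f_k/\sqrt2$.

\begin{theorem}[$\Gamma$-convergence and equicoercivity]\label{thm:hausdorff}
Let $\mu_0^{(n)}$ be $p_n$-exponential, with centre $m_n$ and unit ball $K_n$, where $p_n\to p_\infty\in(0,\infty)$.
Then $I^{(n)}\Rightarrow I^{(\infty)}$ if and only if
\begin{equation}\label{eq:criterion}
\norm{m_n-m_\infty}\to0\quad\text{and}\quad d_{\mathrm H}(K_n,K_\infty)\to0,
\end{equation}
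where $d_{\mathrm H}$ is the Hausdorff distance.
For Gaussian priors, the second condition is equivalent to convergence of the covariance operators in the operator norm from $X^*$ to $X$.
\end{theorem}

\begin{proof}
Under \eqref{eq:criterion}, for each $t\ge0$ the sets $\{I^{(n)}\le t\}$ converge in $d_{\mathrm H}$ to the compact set $\{I^{(\infty)}\le t\}$.
This gives the compactness property and the $\Gamma$-$\liminf$ inequality.
Taking $t=I^{(\infty)}(x)$ gives a recovery sequence for $x$.

Conversely, suppose that $I^{(n)}\Rightarrow I^{(\infty)}$.
Then $m_n\to m_\infty$, since $m_n$ is the only zero of $I^{(n)}$.
Any sequence $y_n\in K_n$ is precompact with cluster points in $K_\infty$, so $\sup_{K_n}\dist(\cdot,K_\infty)\to0$.
For $y\in K_\infty$, take a recovery sequence $x_n\to m_\infty+y$ and put $t_n=\max\{1,I^{(n)}(x_n)\}\to1$.
The points $t_n^{-1/p_n}(x_n-m_n)\in K_n$ tend to $y$.
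So $\dist(\cdot,K_n)\to0$ on $K_\infty$, and the convergence is uniform by compactness.

In the Gaussian case $K_n$ is convex, with support function $f\mapsto(2f(\Cov_nf))^{1/2}$.
Hausdorff convergence is therefore uniform convergence of $f(\Cov_nf)$ over $\norm f\le1$.
By polarisation, this is convergence in operator norm.
\end{proof}

\subsection{Besov measures with $p>2$}\label{ssec:besov}

Let $s,t\in\R$, $d\in\N$ and $1\le q<\infty$.
The Besov measure $B^s_p$ is the law of $(k^{-s/d-1/2+1/p}\xi_k)_{k\in\N}$, where $\rho$ is proportional to $e^{-|\cdot|^p}$.
We consider it on the Besov sequence space $X^t_q$, whose norm is $(\sum_kk^{q(t/d+1/2)-1}|u_k|^q)^{1/q}$, under the usual condition
\[
\kappa=\frac{s-t}{d}-\frac1p>0 .
\]
After rescaling the coordinates, $\mu_0$ is the law of $\xi=(\xi_k)$ and
\begin{equation}\label{eq:weights}
\norm x^q=\sum_kw_k|x_k|^q,\qquad w_k=k^{-1-q\kappa},\qquad I(x)=\sum_k|x_k|^p .
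\end{equation}
We use these coordinates below.
Case (U) applies, so $B^s_p$ is $p$-exponential.
Put
\[
b_N(h)=\sum_{N\le k<2N}h_k^2 .
\]

\begin{proposition}[Pointwise limits]\label{prop:pointwise}
Let $p>2$.
\begin{enumerate}[label=(\alph*)]
\item For $h\in\ell^p$, we have $J_r(h)\to I(h)$ if and only if $b_N(h)\to0$ as $N\to\infty$.
\item There is $h\in\ell^p$ for which $J_r(h)$ has no limit.
Hence $B^s_p$ has no OM functional with property $M$ in the sense of \citet{AKLS1}.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:pointwise}.
A ball of radius $N^{-\kappa}$ confines the coordinates $k\ll N$ to a small neighbourhood of its centre, and leaves those with $k\gg N$ almost free.
For $k$ comparable to $N$, a small shift $h_k$ costs about $h_k^2$.
When $p>2$, this is much more than $|h_k|^p$.

\section{Consequences for maximum a posteriori estimation}\label{sec:BIP}

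Given $p_n$-exponential priors, call the potentials $\Phi^{(n)}$ \textbf{admissible} if for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\Phi^{(n)}(x)\ge-C_\varepsilon-\varepsilon\norm x^{p_n}\qquad\text{for all $n$ and $x$.}
\]
We use the same term for a single potential.
For $p=2$ this is the condition of \citet{Lambley}.

\begin{theorem}[MAP estimators for Gaussian and $p$-exponential priors]\label{thm:MAP}
Let the priors be as in Theorem~\ref{thm:hausdorff}.
For admissible potentials, the generalised MAP estimators exist and are the minimisers of $\Phi^{(n)}+I^{(n)}$.
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The generalised MAP estimators converge for every fixed $\Phi\in\U$.
\item The centres and unit balls converge as in \eqref{eq:criterion}.
\item The generalised MAP estimators converge for all admissible potentials with $\Phi^{(n)}\to\Phi^{(\infty)}$ continuously.
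\end{enumerate}
If all $p_n\le2$, then weak, generalised and strong MAP estimators coincide.
In particular, for Gaussian priors, the strong MAP estimators converge for all such potentials if and only if the means and covariance operators converge in norm.
\end{theorem}

\begin{proof}
Fix $n$.
By Lemma~\ref{lem:growth}, $J_r(x)\ge c\norm x^{p_n}-C$ for $r\le1$.
Choosing $\varepsilon$ small, we see that an admissible potential satisfies the hypothesis of Proposition~\ref{prop:modes}(b).
That proposition and Theorem~\ref{thm:relaxed} identify the modes, including the weak and strong ones when $p_n\le2$.

Theorems~\ref{thm:main} and~\ref{thm:hausdorff} show that (i) implies (ii).
Under (ii), the $m_n$ and $K_n$ are uniformly bounded, so $\norm x^{p_n}\le C(1+I^{(n)}(x))$ with $C$ independent of $n$.
Thus $\Phi^{(n)}\ge-\frac12I^{(n)}-C$, and Lemma~\ref{lem:fundamental}(b) gives (iii).
Finally, (iii) contains (i).
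\end{proof}

\begin{example}
Condition \eqref{eq:criterion} holds for $B^{s_n}_{p_n}$ on $X^t_q$ whenever $(s_n,p_n)\to(s,p)$ and $(s-t)/d>1/p$.
It also holds if the $n$th prior is truncated to $N_n\to\infty$ coordinates.
Indeed, the unit balls have uniformly small tails for large $n$, and their projections onto finitely many coordinates converge.
\end{example}

For convex potentials, the usual growth argument of perturbation analysis \citep{BS} turns \eqref{eq:criterion} into a rate.

\begin{corollary}[Rate of convergence]\label{cor:rate}
In Theorem~\ref{thm:MAP}(iii), assume \eqref{eq:criterion}, let all $p_n=p>1$, and let $\Phi^{(\infty)}$ be convex.
Let $u$ be the unique generalised MAP estimator of the limit, let $O$ be a neighbourhood of $u$, and put
\[
\delta_n=\norm{m_n-m_\infty}+d_{\mathrm H}(K_n,K_\infty)+\sup_O|\Phi^{(n)}-\Phi^{(\infty)}| .
\]
Then any generalised MAP estimators satisfy $\norm{u^{(n)}-u}\le C\delta_n^{1/\max\{2,p\}}$ for large $n$.
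The exponent is optimal.
\end{corollary}

\begin{proof}
Write $\Phi,I$ for the limits and put $a=\max\{2,p\}$.
Uniqueness follows from strict convexity of $I$.
Hence $u^{(n)}\to u$, and $I^{(n)}(u^{(n)})$ is bounded by Lemma~\ref{lem:fundamental}(b).
The formula for the sublevel sets provides points $v_n,z_n\to u$ with
\[
I(v_n)\le I^{(n)}(u^{(n)}),\qquad I^{(n)}(z_n)\le I(u),\qquad\norm{v_n-u^{(n)}}+\norm{z_n-u}\le C\delta_n .
\]
Since $\Phi$ is Lipschitz near $u$, comparing $u^{(n)}$ with $z_n$ gives $(\Phi+I)(v_n)\le(\Phi+I)(u)+C\delta_n$.
Convexity of $\Phi$ and minimality of $u$ then give
\[
I(u)+I(v_n)-2I\bigl(\tfrac12(u+v_n)\bigr)\le C\delta_n .
\]
On bounded subsets of $\ell^p$, the function $\norm\cdot_{\ell^p}^p$ is uniformly convex of power type $a$.
As $K_\infty$ is bounded, the left side is at least $c\norm{u-v_n}^a$, and the estimate follows.

For optimality take $X=\R$ and $I(x)=|x|^p$, with $\Phi=0$ if $p\ge2$ and $\Phi(x)=-px$ if $p<2$.
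Then $(\Phi+I)(u+\sigma)-(\Phi+I)(u)$ is of order $|\sigma|^a$.
Subtracting from $\Phi$ a tent function of height $C\sigma^a$ supported on $[u+\sigma,u+3\sigma]$ moves the minimiser by at least $\sigma$.
\end{proof}

It remains to decide when the estimators of Theorem~\ref{thm:MAP} are weak or strong modes for Besov priors with $p>2$.

\begin{theorem}[Sharp threshold for Besov priors]\label{thm:besov}
Let $\mu_0=B^s_p$ on $X^t_q$ with $p>2$, and let $0<\beta\le1$.
\begin{enumerate}[label=(\alph*)]
\item For any admissible $\Phi$, the weak and strong modes of the posterior coincide.
They are those minimisers $h$ of $\Phi+I$ for which $b_N(h)\to0$.
\item Suppose that
\begin{equation}\label{eq:threshold}
p<2+\beta(1+2\kappa),\qquad\text{or}\qquad\beta=1,\quad q>1,\quad p=3+2\kappa .
\end{equation}
Then, for every admissible locally $\beta$-H\"older $\Phi$, all minimisers of $\Phi+I$ are strong modes.
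For such priors and potentials, Theorem~\ref{thm:MAP}(iii) therefore holds for weak and strong MAP estimators.
\item If \eqref{eq:threshold} fails, then there is a locally $\beta$-H\"older $\Phi\ge0$ whose posterior has no weak or strong mode.
If $p>3+2\kappa$, one may take $\Phi(x)=\frac12(y-f(x))^2$ for a suitable $f\in X^*$ and any $y\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Finitely supported vectors satisfy the hypothesis of Proposition~\ref{prop:modes}(c), by Theorem~\ref{thm:relaxed}.
Combine Proposition~\ref{prop:modes}(b,c) with Proposition~\ref{prop:pointwise}(a).

(b) Let $h$ be a minimiser, and let $L$ be a H\"older constant of $\Phi$ near $h$.
We must show that $b_N(h)\to0$.
Write $D_N=\{k:N\le k<2N\}$ and note that $\sum_{D_N}w_k\le N^{-q\kappa}$.

Suppose first that $\eta=2+\beta(1+2\kappa)-p>0$.
Let $N$ be large, so that in particular $|h_k|\le1$ on $D_N$, and let $A=\{k\in D_N:\tau<|h_k|\le2\tau\}$.
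Comparing $h$ with $h-h\one_A$ gives
\[
\sum_A|h_k|^p\le L\norm{h\one_A}^\beta\le L(2\tau N^{-\kappa})^\beta,
\qquad\text{so}\qquad
\sum_Ah_k^2\le2L\,\tau^\eta(\tau^2N)^{-\kappa\beta}.
\]
Fix $\varepsilon>0$ and sum over $\tau=2^i\varepsilon N^{-1/2}\le1$, $i\ge0$.
The remaining coordinates contribute at most $\varepsilon^2$, so
\[
b_N(h)\le\varepsilon^2+2L\sum_{i\ge0}(4^i\varepsilon^2)^{-\kappa\beta}\min\{1,2^i\varepsilon N^{-1/2}\}^\eta .
\]
The series tends to $0$ as $N\to\infty$ by dominated convergence, and $\varepsilon$ was arbitrary.

Now let $\beta=1$, $q>1$ and $p=3+2\kappa$, and let $q'<\infty$ be the conjugate exponent of $q$.
Differentiating $I$ at $h$ in a finitely supported direction $z$ gives $|p\sum_k|h_k|^{p-2}h_kz_k|\le L\norm z$.
By duality, $(|h_k|^{p-1}w_k^{-1/q})_k\in\ell^{q'}$.
H\"older's inequality gives first $\sum_{D_N}|h_k|^{p-1}=o(N^{-\kappa})$, and then
\[
b_N(h)\le N^{1-2/(p-1)}\,o\bigl(N^{-2\kappa/(p-1)}\bigr)=o(1).
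\]

(c) By (a), it suffices to make $h=(\lambda k^{-1/2})_k$, for some $\lambda\ne0$, the unique minimiser.
Indeed, $h\in\ell^p$ and $b_N(h)\to\lambda^2\log2$.

Suppose that $p>3+2\kappa$, or that $p=3+2\kappa$ and $q=1$.
Then $f(x)=\sum_kk^{-(p-1)/2}x_k$ is bounded on $X$, because
\[
k^{-(p-1)/2}w_k^{-1/q}=k^{-1/q'-(p-3-2\kappa)/2}
\]
defines an element of $\ell^{q'}$.
Let $\Phi=\frac12(y-f)^2$, and let $\lambda\ne0$ solve $p|\lambda|^{p-2}\lambda+\lambda\sum_kk^{-p/2}=y$.
Put $\theta=y-f(h)=p|\lambda|^{p-2}\lambda$.
By convexity, $\Phi(x)\ge\Phi(h)-\theta f(x-h)$ and $I(x)>I(h)+\theta f(x-h)$ for $x\ne h$.
So $h$ is the unique minimiser.

The remaining case is $\beta<1$ and $p\ge2+\beta(1+2\kappa)$.
Take $\lambda=1$ and $x\in X$, and put $\sigma=\norm{x-h}$ and $\Lambda_N=N^{1/2+\kappa}$.
H\"older's inequality gives $\sum_{D_N}|x_k-h_k|\le CN^{1+\kappa}\sigma$.
Since $|h_k|^p-|x_k|^p$ is at most both $|h_k|^p$ and $p|h_k|^{p-1}|x_k-h_k|$,
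\[
\sum_{D_N}\bigl(|h_k|^p-|x_k|^p\bigr)\le CN^{1-p/2}\min\{1,\Lambda_N\sigma\}\le C\Lambda_N^{-\beta}\min\{1,\Lambda_N\sigma\}.
\]
Summing over $N=1,2,4,\dots$ and using $0<\beta<1$, we obtain $I(h)-I(x)\le C\sigma^\beta$.
Thus $h$ is the unique minimiser for $\Phi(x)=2C\norm{x-h}^\beta$.
\end{proof}

Example~\ref{ex:intro} is the case $p=4$, $q=2$, $s/d=1/2$, $t=0$, for which $\kappa=1/4$.
In general, locally Lipschitz admissible potentials have strong MAP estimators for every Besov prior with $p\le3$, and the number $3$ cannot be increased.
For merely continuous potentials the corresponding number is $2$.

\section{Closing remarks}\label{sec:closing}

Equicoercivity and $\Gamma$-convergence of OM functionals characterise the convergence of MAP estimators, provided that the type of functional matches the type of mode.
For Besov priors, minimising $\Phi+I$ yields a generalised mode for every $p$.
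It yields a weak or strong mode for all admissible locally $\beta$-H\"older potentials exactly in the range \eqref{eq:threshold}, which includes $p\le2$.

Some questions remain.
The threshold for $p>2$ is proved only for the norms $X^t_q$ with $1\le q<\infty$.
Assumption~\ref{ass:series} excludes redundant dictionaries, and our potentials may not take the value $+\infty$.
We also give no rates for non-convex limiting potentials.

\appendix

\section{$\Gamma$-convergence}\label{app:gamma}

Functionals $F_j$ $\Gamma$-converge to $F$ if $F(x)\le\liminf F_j(x_j)$ whenever $x_j\to x$, and every $x$ has a recovery sequence $x_j\to x$ with $\limsup F_j(x_j)\le F(x)$.
They are equicoercive if, for each $t$, the sets $\{F_j\le t\}$ lie in a common compact set.
Real functions $\Phi_j$ converge continuously to $\Phi$ if $\Phi_j(x_j)\to\Phi(x)$ whenever $x_j\to x$.

We use three standard facts \citep[Chapters~6 and~8]{DalMaso}.
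A $\Gamma$-limit is lower semicontinuous.
On a separable metric space, every sequence has a $\Gamma$-convergent subsequence.
If all such subsequences have the same limit, then the whole sequence $\Gamma$-converges.
We also need the following form of the fundamental theorem.

\begin{lemma}\label{lem:fundamental}
Let $F_j\ge0$ $\Gamma$-converge to $F$, let $\Phi_j\to\Phi$ continuously, and suppose that each $\inf(\Phi_j+F_j)$ is finite.
\begin{enumerate}[label=(\alph*)]
\item If an almost minimising sequence for $\Phi_j+F_j$ converges to $u$, then $u$ minimises $\Phi+F$ and $\inf(\Phi_j+F_j)\to(\Phi+F)(u)$.
\item Suppose that $F_j\Rightarrow F$, that $F$ is good, and that $\Phi_j\ge-\frac12F_j-C$.
Then $\inf(\Phi_j+F_j)\to\min(\Phi+F)$.
Every almost minimising sequence is precompact, and its cluster points minimise $\Phi+F$.
Every minimiser is the limit of such a sequence.
\end{enumerate}
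\end{lemma}

\begin{proof}
From the definitions, $\Phi_j+F_j$ $\Gamma$-converges to $\Phi+F$.
Recovery sequences give $\limsup_j\inf(\Phi_j+F_j)\le\inf(\Phi+F)$, and the $\Gamma$-$\liminf$ inequality then gives (a).
In (b), $\Phi_j+F_j\ge\frac12F_j-C$, so $F_j$ is eventually bounded along any almost minimising sequence.
That sequence is therefore precompact, and (a) applies to its convergent subsequences.
Finally, a recovery sequence for a minimiser is almost minimising.
\end{proof}

\section{Technical supporting results}\label{app:technical}

We use two classical inequalities.
The Pr\'ekopa--Leindler inequality \citep{Prekopa} states that non-negative measurable functions on $\R^M$ with $f_0(\frac{a+b}2)^2\ge f_+(a)f_-(b)$ for all $a,b$ satisfy $(\int f_0)^2\ge\int f_+\int f_-$.
It implies that marginals of log-concave functions are log-concave.
The inequality of \citet{Harris} states that a bounded coordinatewise non-decreasing function and a bounded coordinatewise non-increasing function of independent real random variables have non-positive covariance.

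\subsection{Shifted balls}\label{app:shift}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
It suffices to treat the partial sums $W_M$ of the series.
Indeed, suppose that $\Prob(W_M\in B_{r'}(x))\le c_M\Prob(W_M\in B_{r'}(0))$ for all $r'<r$, with $c_M$ bounded.
The portmanteau theorem gives $\Prob(W\in B_{r'}(x))\le(\limsup c_M)\Prob(W\in B_r(0))$, and we let $r'\uparrow r$.

Put $E_x=\{h\in\R^M:\sum_{k\le M}h_k\psi_k\in B_r(x)\}$, so that $E_{-x}=-E_x$.
If $a\in E_x$ and $b\in E_{-x}$, then
\begin{equation}\label{eq:midpoint}
\tfrac12(a+b)\in E_0,\qquad\tfrac12(a-b)\in E_x .
\end{equation}

(a) By \eqref{eq:midpoint} and Pr\'ekopa--Leindler, every even log-concave density gives $E_x$ at most the mass of $E_0$.
This applies to uniform densities on centred boxes, and so, after conditioning on the $S_k$, to products of even unimodal densities.
The integrals defining $A_N(x,r)$ and $A_N(0,r)$ can be restricted to a large centred cube, so they are covered too.

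(b) Let $\iota=\inf_{B_r(x)}I$; if $\iota=\infty$, then $E_x$ is empty.
By Clarkson's inequality and \eqref{eq:midpoint},
\[
\tfrac12\bigl(\norm a_{\ell^p}^p+\norm b_{\ell^p}^p\bigr)\ge\norm{\tfrac12(a+b)}_{\ell^p}^p+\norm{\tfrac12(a-b)}_{\ell^p}^p\ge\norm{\tfrac12(a+b)}_{\ell^p}^p+\iota .
\]
Apply Pr\'ekopa--Leindler to $f_\pm=\one_{E_{\pm x}}\exp(-\norm\cdot_{\ell^p}^p)$ and $f_0=\one_{E_0}\exp(-\iota-\norm\cdot_{\ell^p}^p)$.

(c), (d) Write $\xi_k=S_k\zeta_k$, with $\zeta_k$ standard normal in (c) and uniform on $[-1,1]$ in (d).
Let $\nu_s$ be the law of $\sum_{k\le M}s_k\zeta_k\psi_k$.
The function $t\mapsto\Prob(t\psi_k+\sum_{l\ne k}s_l\zeta_l\psi_l\in B_r(0))$ is even and log-concave.
Hence $\nu_s(B_r(0))$ is non-increasing in each $s_k$.
If $\nu_s(B_r(x))\le G(s)\nu_s(B_r(0))$ for a bounded coordinatewise non-decreasing $G$, then Harris's inequality gives
\[
\Prob(W_M\in B_r(x))\le\E[G(S)]\,\Prob(W_M\in B_r(0)).
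\]
For (d), let $G(s)$ be the indicator that the support of $\nu_s$ meets $B_r(x)$, and use the proof of (a).

For (c), put $\sigma(s)^2=\sum_{k\le M}s_k^2f(\psi_k)^2$.
If $\sum h_ks_k\psi_k\in B_r(x)$, then $\norm h_{\ell^2}\,\sigma(s)\ge t$.
The proof of (b), for the density proportional to $\exp(-\norm h_{\ell^2}^2/2)$, thus allows $G(s)=\exp(-t^2/(2\sigma(s)^2))$.
For independent standard normal $g,g'$,
\[
G(s)=\Prob\bigl(\sigma(s)^2(g^2+g'^2)\ge t^2\bigr)\le2\,\Prob\bigl(\sigma(s)|g|\ge t/\sqrt2\bigr).
\]
So $\E[G(S)]\le2\,\Prob(|f(W_M)|\ge t/\sqrt2)$, and we let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:growth}
A $p$-exponential prior satisfies $J_r(x)\ge c\norm x^p-C$ for all $x\in X$ and $r\le1$.
\end{lemma}

\begin{proof}
We may take $m=0$.
For $p\ge2$, use Lemma~\ref{lem:shift}(b) and the boundedness of $K$.
Let $p<2$.
For $f\in X^*$ the series $\sum f(\psi_k)\xi_k$ converges almost surely, so $(f(\psi_k))\in\ell^2$ by the three-series theorem.
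By the closed graph theorem, $\sum f(\psi_k)^2\le C$ for $\norm f\le1$.
Write $\xi_k=S_kg_k$ as in (G).
For $j\ge2$, conditioning on the $S_k$ and using Minkowski's inequality gives
\[
\norm{f(W)}_{L^j}\le\norm{g_1}_{L^j}\Bigl\lVert\sum_kf(\psi_k)^2S_k^2\Bigr\rVert_{L^{j/2}}^{1/2}\le C\norm{\xi_1}_{L^j}\le Cj^{1/p}.
\]
Markov's inequality with $j$ of order $t^p$ yields $\Prob(|f(W)|\ge t)\le Ce^{-ct^p}$.
For $\norm x>1$, apply Lemma~\ref{lem:shift}(c) with $\norm f=1$, $f(x)=\norm x$ and $t=\norm x-1$.
\end{proof}

\subsection{Pointwise limits for Besov measures}\label{app:pointwise}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
We use the coordinates \eqref{eq:weights}.
Constants may depend on $p,q,\kappa$ and $h\in\ell^p$.
For real $N\ge1$ and $\delta>0$, put $r=N^{-\kappa}$ and $r_\delta=r(1+\delta/N)^{1/q}$.
Let $\Prob_r$ and $\E_r$ refer to the law of $\xi$ conditioned on $\norm\xi<r$.
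This law is invariant under a change of sign of any coordinate.

\emph{Step 1: changing the radius.}
Let $\varphi(r)=-\log\mu_0(B_r(0))$.
For $n\in\N$, consider the event that $|\xi_k|\le(k/n)^{2\kappa}$ for all $k\le n$ and that $\sum_{k>n}w_k|\xi_k|^q$ is at most twice its mean.
On this event $\norm\xi\le Cn^{-\kappa}$.
Its probability is at least $\frac12\prod_{k\le n}c(k/n)^{2\kappa}\ge e^{-Cn}$.
It follows that $\varphi(r/2)\le CN$.
Since $\mu_0$ is log-concave \citep{Borell}, the non-negative function $\varphi$ is convex.
Therefore
\begin{equation}\label{eq:radius}
\varphi(r)-\varphi(r_\delta)\le(r_\delta-r)\,\frac{\varphi(r/2)}{r/2}\le C\delta .
\end{equation}

\emph{Step 2: conditional marginals.}
If $k>N$, then $w_k\le r^q/N$.
So, for Borel $A\subseteq\R$,
\[
\Prob(\xi_k\in A,\ \norm\xi<r)\le\Prob(\xi_k\in A)\,\Prob\Bigl(\sum_{l\ne k}w_l|\xi_l|^q<r^q\Bigr)\le\Prob(\xi_k\in A)\,\frac{\mu_0(B_{r_1}(0))}{\Prob(|\xi_k|\le1)} .
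\]
By \eqref{eq:radius} with $\delta=1$, the $\Prob_r$-density of $\xi_k$ is at most $C\rho$ for $k>N$.

For all $k$ and $j>0$ we have $\E_r|\xi_k|^j\le\E|\xi_k|^j$, because the conditioning event is decreasing in $|\xi_k|$.
Moreover, $\E_r|\xi_k|^q$ is non-decreasing in $k$.
To see this, let $k<l$ and let $\xi'$ be $\xi$ with these two coordinates exchanged.
If $|\xi_l|>|\xi_k|$, then $\norm\xi\le\norm{\xi'}$, and so
\[
\E\bigl[(|\xi_l|^q-|\xi_k|^q)\one_{\{\norm\xi<r\}}\bigr]
=\E\bigl[(|\xi_l|^q-|\xi_k|^q)_+(\one_{\{\norm\xi<r\}}-\one_{\{\norm{\xi'}<r\}})\bigr]\ge0 .
\]
Hence $\E_r|\xi_k|^q\sum_{l\ge k}w_l\le r^q$, which gives $\E_r|\xi_k|^q\le C(k/N)^{q\kappa}$.
Use Jensen's inequality for $j\le q$, and the bound $(\E_r|\xi_k|^j)^2\le\E_r|\xi_k|^q\,\E_r|\xi_k|^{2j-q}$ for $j>q$.
We obtain $\alpha\in(0,1]$ such that
\begin{equation}\label{eq:moments}
\E_r|\xi_k|^j\le C(k/N)^\alpha\qquad\text{for }k\le N\text{ and }j\in\{2,\ p-2,\ 2p-2\}.
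\end{equation}

\emph{Step 3: a lower bound on the ball mass.}
Put $\varepsilon_N=\sum_kh_k^2\min\{k/N,N/k\}^\alpha$ and $\eta_N=\varepsilon_N+\varepsilon_N^{1/2}$.
Define
\[
D=\sum_{k\le N}\bigl(|\xi_k+h_k|^p-|\xi_k|^p-|h_k|^p\bigr),\qquad
\Delta=\sum_{k>N}w_k\bigl(|\xi_k-h_k|^q-|\xi_k|^q\bigr).
\]
Split each summand into its even and odd parts as a function of $\xi_k$.
Within each sum, the odd parts are orthogonal under $\Prob_r$.

Consider a summand of $D$ at $\xi_k=x$.
By Taylor's theorem, its even part is at most $Ch_k^2|x|^{p-2}$ in modulus if $|h_k|\le|x|$, and at most $Cx^2|h_k|^{p-2}$ otherwise.
As $h$ is bounded, both are at most $Ch_k^2(|x|^{p-2}+x^2)$.
Its odd part is at most $C(|x|^{p-1}|h_k|+|x||h_k|^{p-1})\le C|h_k|(|x|^{p-1}+|x|)$ in modulus.
By \eqref{eq:moments}, $\E_r|D|\le C\eta_N$.

The even part of $|x-h_k|^q-|x|^q$ is non-negative by convexity.
Its integral against $\rho$ equals
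\[
\int|x|^q\Bigl(\tfrac12\rho(x+h_k)+\tfrac12\rho(x-h_k)-\rho(x)\Bigr)\,\rd x\le Ch_k^2,
\]
since $\rho\in C^2$ and $\rho''$ decays rapidly.
The odd part is at most $C|h_k|(1+|x|)^{q-1}$ in modulus.
For $k>N$ we have $w_k\le(r^q/N)(N/k)^\alpha$, so the density bound of Step~2 gives $\E_r|\Delta|\le C\eta_Nr^q/N$.

By Markov's inequality, the event $\{D\le\delta,\ \Delta\le\delta r^q/N\}$ has $\Prob_r$-probability at least $1-C\eta_N/\delta$.
Write $h=h'+h''$, with $h'$ supported on $k\le N$ and $h''$ on $k>N$.
On this event, $\norm\xi<r$ implies $\norm{\xi-h''}<r_\delta$.
Translating the coordinates $k\le N$, we find that
\[
\mu_0(B_{r_\delta}(h))=\E\bigl[\one_{\{\norm{\xi-h''}<r_\delta\}}e^{-D-I(h')}\bigr]\ge e^{-I(h)-\delta}\,(1-C\eta_N/\delta)\,\mu_0(B_r(0)).
\]
Together with \eqref{eq:radius}, this gives
\begin{equation}\label{eq:lower}
e^{-J_{r_\delta}(h)}\ge e^{-I(h)-C\delta}(1-C\eta_N/\delta).
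\end{equation}

\emph{Step 4: sufficiency in (a).}
If $b_N(h)\to0$, then summing over dyadic blocks shows that $\varepsilon_N\to0$.
For fixed $\delta$, the radius $r_\delta$ takes all small values as $N\to\infty$.
So \eqref{eq:lower} gives $\limsup_rJ_r(h)\le I(h)+C\delta$.
Let $\delta\to0$, and use \eqref{eq:liminf} for the opposite inequality.

\emph{Step 5: necessity in (a).}
Suppose that $J_r(h)\to I(h)$, and put
\[
L_\lambda(h)=\E e^{-\lambda\norm{\xi-h}^q}=\int_0^\infty\lambda e^{-\lambda v}\mu_0(B_{v^{1/q}}(h))\,\rd v .
\]
For any $v_0>0$, the range $v>v_0$ contributes at most $e^{-\lambda v_0}$, whereas $L_\lambda(0)\ge c(v_0)e^{-\lambda v_0/2}$.
Hence $L_\lambda(h)/L_\lambda(0)\to e^{-I(h)}$ as $\lambda\to\infty$.
By independence,
\[
\frac{L_\lambda(h)}{L_\lambda(0)}=\prod_kR(\lambda w_k,h_k),\qquad
R(\tau,z)=\frac{g_\tau(z)}{g_\tau(0)},\qquad g_\tau(z)=\int\rho(x+z)e^{-\tau|x|^q}\,\rd x .
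\]
Each $g_\tau$ is even and log-concave, so $R\le1$.
Also $R(\tau,z)\to e^{-|z|^p}$ as $\tau\to\infty$.
Integration by parts gives
\[
g_\tau''(0)=-\int\rho'(x)\,\bigl(e^{-\tau|x|^q}\bigr)'\,\rd x<0 .
\]
Since $g_\tau''(z)$ is jointly continuous, $R(\tau,z)\le e^{-cz^2}$ for all $\tau\in[2^{-1-q\kappa},1]$ and all small $z$.

Take $\lambda=1/w_N$ with $N\in\N$.
Then $\lambda w_k$ lies in this interval for $N\le k<2N$.
For fixed $M$ and large $N$, therefore,
\[
\frac{L_\lambda(h)}{L_\lambda(0)}\le e^{-c\,b_N(h)}\prod_{k\le M}R(\lambda w_k,h_k).
\]
Letting $N\to\infty$ gives $c\limsup_Nb_N(h)\le\sum_{k>M}|h_k|^p$.
The right side tends to $0$ as $M\to\infty$.

\emph{Step 6: proof of (b).}
Let $h_k=2^{-j^2/2}$ if $2^{j^2}\le k<2^{j^2+1}$ for some $j\in\N$, and $h_k=0$ otherwise.
Then $h\in\ell^p$ and $b_{2^{j^2}}(h)=1$, so $J_r(h)$ does not converge to $I(h)$.
Along $N=2^{j^2+j}$, however, $\varepsilon_N\le C2^{-\alpha j}$.
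By \eqref{eq:lower} and \eqref{eq:liminf}, $\liminf_rJ_r(h)=I(h)$.
Thus $J_r(h)$ has no limit.

Finally, centred balls have maximal mass, so the domain of an OM functional with property $M$ would contain $0$.
Then $J_r(x)$ would converge in $[0,\infty]$ for every $x$, which we have just excluded.
\end{proof}

\end{document}
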